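# The reconstruction problem for homeomorphism groups of topological vector spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonf and Rubin asked whether every isomorphism between the homeomorphism groups of two locally convex spaces is induced by a homeomorphism. We show in ZFC that the answer is no: there are non-homeomorphic separable locally convex spaces with isomorphic homeomorphism groups. We then prove that the group always determines the Hewitt realcompactification, and hence the ring of continuous functions. This holds for manifolds modelled on arbitrary topological vector spaces, and for every homogeneous Tychonoff space with a nontrivial flow. It follows that a topological vector space which is normal, or sequentially complete, or has $G_\delta$ points is determined by its homeomorphism group among all topological vector spaces.

## 1. Introduction

All spaces are Tychonoff and all vector spaces are real. We write $H(X)$ for the group of homeomorphisms of $X$, regarded as an abstract group. A class of spaces is *faithful* if, for $X,Y$ in the class, every isomorphism $H(X)\to H(Y)$ has the form $g\mapsto\tau g\tau^{-1}$ for a homeomorphism $\tau:X\to Y$.

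### Previous results

Faithfulness goes back to Whittaker's work on Euclidean manifolds [Wh]. Rubin [R1] proved it for manifolds modelled on normed spaces, and Rubin and Yomdin [RY] treated many subgroups of the corresponding groups. For locally convex spaces beyond the normed case, the best results I know are the following.

* Leiderman and Rubin [LR] proved faithfulness for open subsets of locally convex spaces that are normal **and** have a nonempty open set meeting every line in a bounded set.
* Fonf and Rubin [FR] proved faithfulness for open subsets of metrizable locally convex spaces.

In a related direction, Ben-Ami [B] showed that two completely metrizable spaces are homeomorphic if one group has locally moving actions on both with non-meagre orbits.

Fonf and Rubin [FR, §4] state as an open question whether the class of all locally convex spaces is faithful. We answer this question and prove a reconstruction theorem that needs no hypothesis on the vector spaces. We consider full homeomorphism groups throughout.

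### New results

**Theorem A.**

1. *There are separable locally convex spaces $E,E'$ of weight $\aleph_1$ such that $H(E)\cong H(E')$ but $E$ and $E'$ are not homeomorphic.*
2. *There is a separable locally convex space $E$ of weight $\aleph_1$ such that $H(E)$ has an outer automorphism.*

Spaces of countable weight are metrizable, so by [FR] the weight is the least possible.

By a *manifold* we mean a nonempty space in which each point has an open neighbourhood homeomorphic to an open subset of a nonzero topological vector space, called a *model space*. Neither local convexity nor paracompactness is assumed. A *flow* is a jointly continuous action of $\mathbb R$.

The Hewitt realcompactification $\upsilon X$ is the set of points $p$ of the Stone–Čech compactification $\beta X$ such that every $G_\delta$ subset of $\beta X$ containing $p$ meets $X$. One has $C(X)\cong C(\upsilon X)$, and $X$ is *realcompact* if $X=\upsilon X$; see [GJ]. Homeomorphisms of $X$ extend uniquely to $\beta X$ and to $\upsilon X$, and we use the same letters for the extensions.

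**Theorem B.** *Let each of $X,Y$ be a manifold, or a homogeneous space admitting a nontrivial flow. For every isomorphism $\varphi:H(X)\to H(Y)$ there is a unique homeomorphism $\tau:\upsilon X\to\upsilon Y$ such that $\varphi(g)=\tau g\tau^{-1}$ for all $g\in H(X)$. In particular, the rings $C(X)$ and $C(Y)$ are isomorphic.*

This applies, for example, to every topological group with a nontrivial one-parameter subgroup.

**Theorem C.** *In Theorem B we have $\tau(X)=Y$ in each of the following cases.*

1. *$X$ is realcompact, or the points of $X$ are $G_\delta$ sets.*
2. *$X$ and $Y$ are manifolds, and $X$ is modelled on spaces $E$ that are sequentially closed in $\beta E$.*

*The condition on $E$ in (2) holds if $E$ is normal, or realcompact, or sequentially complete, or a closed subspace of $C_p(K)$ with $K$ compact.*

Here $C_p(K)$ is $C(K)$ with the topology of pointwise convergence. Note that Theorem C places no condition on the model spaces of $Y$.

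Either one of the two hypotheses of Leiderman and Rubin therefore suffices alone. Indeed, if a neighbourhood $U$ of $0$ meets every line in a bounded set, then $\{0\}=\bigcap_n n^{-1}U$. Local convexity is unnecessary, both there and in the metrizable case. Theorem C also covers all complete topological vector spaces, including every power $\mathbb R^\kappa$. It covers every Banach space with its weak topology, since this is a closed subspace of $C_p(K)$ for $K$ the dual ball.

### Methods and credits

For Theorem A we construct a locally convex space $E$ such that $\upsilon E\setminus E$ is again homeomorphic to a locally convex space. Van Mill [vM] used two complementary dense subsets of the $2$-sphere to obtain isomorphic homeomorphism groups; the difficulty here is to make both pieces linear. Our back-and-forth construction is modelled on Sakai's characterization of the direct limit of Hilbert cubes [Sa].

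The proof of Theorem B starts from Rubin's reconstruction of the regular open algebra [R2]. We then split homeomorphisms into two factors, using functions that are monotone along flow lines. Factorization of homeomorphisms was used for reconstruction by Ben-Ami and Rubin [BR], who assume factorizability with respect to every open cover.

## 2. The counterexamples

### 2.1. A linear subspace whose complement is homeomorphic to a linear subspace

Let $\mathbb N=\{1,2,\dots\}$ and $Q=[0,1]^{\mathbb N\times\mathbb N}$. Let $M=C(Q)^*$, with the weak\* topology. The point masses $\delta_q$ are linearly independent and depend continuously on $q$. Put
$$V=\bigoplus_{i\in\mathbb N}M,\qquad K_n=\{(\mu_i)\in V:\ \|\mu_i\|\le n\text{ for }i\le n,\ \ \mu_i=0\text{ for }i>n\},$$
and let $\iota_i:M\to V$ be the $i$-th inclusion. The sets $K_n$ are convex and weak\* compact, and they increase to $V$. If $(\phi_j)$ is dense in the unit ball of $C(Q)$, then the norm
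$$|(\mu_i)|=\sum_{i,j}2^{-j}|\mu_i(\phi_j)|$$
induces the weak\* topology on each $K_n$. Distances in $K_n$ refer to this norm.

Call a linear subspace of $M$ *large* if it contains $\delta_q$ for a dense set of points $q\in Q$. If all $D_i$ are large, then $K_n\cap\bigoplus D_i$ is dense in $K_n$, by the bipolar theorem.

**Proposition 2.1.** *Let $D=\bigoplus D_i$ and $D'=\bigoplus D'_i$, where all $D_i,D'_i$ are large. Suppose that for every $n$ there are continuous injections $u_n,u'_n:K_n\to Q$ such that, for $v\in K_n$,*
$$\delta_{u_n(v)}\in D'_{n+1}\iff v\notin D,\qquad\quad \delta_{u'_n(v)}\in D_{n+1}\iff v\notin D'.\tag{1}$$
*Then $V$ has a separable metrizable locally convex topology, inducing the given topology on each $K_n$, for which there is a homeomorphism $h:V\to V$ with $h(D)=V\setminus D'$.*

*Proof.* A *partial swap* is a homeomorphism $f:L\to L'$ between nonempty compact subsets of some $K_n$ such that
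$$v\in D\iff f(v)\notin D'\qquad(v\in L).$$
By (1), the map $0\mapsto\iota_2\delta_{u_1(0)}$ is a partial swap.

*Step 1: if $L\cup L'\subset K_n$, then $f$ extends to a partial swap with domain $K_n$.*

We first use Dugundji's formula to extend $f$ to a continuous map $g:K_n\to K_n$ with $g(K_n\setminus L)\subset D'$. Write $d(v)=\operatorname{dist}(v,L)$. For each $v\in K_n\setminus L$, choose a nearest point $v^*\in L$ and a point $z_v\in D'\cap K_n$ with $|z_v-f(v^*)|<d(v)$. Take a locally finite partition of unity $(\chi_v)$ on $K_n\setminus L$ subordinate to the open balls $B(v,d(v)/2)$. Put $g=\sum_v\chi_vz_v$ off $L$, and $g=f$ on $L$.

If $\chi_v(w)>0$ and $l\in L$, then $d(v)\le|v-l|\le2|w-l|$, and hence $|v^*-l|\le4|w-l|$. So $g$ is continuous at the points of $L$, and therefore everywhere.

Now define a continuous map $\bar f:K_n\to K_{n+1}$ extending $f$ by
$$\bar f(v)=g(v)+\min\{1,d(v)\}\,\iota_{n+1}\delta_{u_n(v)}.$$
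Its $(n+1)$-st coordinate vanishes exactly on $L$, and determines $v$ when $v\notin L$. Thus $\bar f$ is injective. For $v\notin L$ we have $g(v)\in D'$, so
$$\bar f(v)\in D'\iff\delta_{u_n(v)}\in D'_{n+1}\iff v\notin D.$$
Hence $\bar f$ is a partial swap.

*Step 2: back and forth.* By symmetry, $f$ also extends to a partial swap with range $K_n$. Apply the two extensions alternately, with $n\to\infty$. The union is a bijection $h:V\to V$ with $h(D)=V\setminus D'$. Both $h$ and $h^{-1}$ map each $K_n$ continuously into some $K_m$.

*Step 3: the topology.* The space $V$ is the dual of the Fréchet space $C(Q)^{\mathbb N}$, and the $K_n$ are the polars of a base of neighbourhoods of $0$. Let $\mathcal T$ be the locally convex topology on $V$ of uniform convergence on compact sets. The Banach–Dieudonné theorem [Sc, IV.6.3] says that $\mathcal T$ is the finest topology inducing the weak\* topology on each $K_n$. So $h$ is a $\mathcal T$-homeomorphism. Moreover $(V,\mathcal T)$ is hereditarily Lindelöf, being a countable union of metrizable compacta.

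We choose increasing countable families $\mathcal P_k$ of $\mathcal T$-continuous seminorms, starting with $\mathcal P_0=\{|\cdot|\}$. The topology defined by $\mathcal P_k$ is metrizable and $\sigma$-compact, so it has a countable base. For each $O$ in this base, write $h(O)$ and $h^{-1}(O)$ as countable unions of open balls of $\mathcal T$-continuous seminorms. Add all these seminorms to $\mathcal P_k$ to form $\mathcal P_{k+1}$. The topology defined by $\bigcup_k\mathcal P_k$ has the required properties. ∎

### 2.2. Two choices of subspaces

**The symmetric choice.** We define $D_i=D'_i$ recursively, starting with $D_1=M$. Once $D_1,\dots,D_n$ are chosen, the set $D\cap K_n$ is determined. Choose an embedding $u_n=u'_n$ of $K_n$ into the face $\{q\in Q:q_{11}=0\}$, and put
$$D_{n+1}=\operatorname{span}\{\delta_q:\ q\notin u_n(D\cap K_n)\}.$$
This subspace is large, and (1) holds with $D'=D$.

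**The asymmetric choice.** Put
$$Q_{im}=\{q\in Q:\ q_{ij}=0\text{ for all }j\ge m\},\qquad P=\bigcap_i\bigcup_mQ_{im}.$$
The set $P$ is $F_{\sigma\delta}$, and both $P$ and $Q\setminus P$ are dense. It has the following standard universal property.

**Lemma 2.2.** *If $C$ is an $F_{\sigma\delta}$ subset of a separable metric space $S$, there is a continuous injection $u:S\to Q$ with $u^{-1}(P)=C$.*

*Proof.* Write $C=\bigcap_i\bigcup_jC_{ij}$ with $C_{ij}$ closed and increasing in $j$. For $j\ge2$ let $u(s)_{ij}=\min\{1,\operatorname{dist}(s,C_{ij})\}$, where $\operatorname{dist}(s,\emptyset)=\infty$. Use the coordinates $u(s)_{i1}$ to embed $S$ in the Hilbert cube. ∎

Define
$$A=\bigcap_i\bigcup_m\{\mu\in M:\operatorname{supp}\mu\subset Q_{im}\},\qquad B=\operatorname{span}\{\delta_q:q\notin P\}.$$
These are linear subspaces, and
$$\delta_q\in A\iff q\in P\iff\delta_q\notin B.\tag{2}$$
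In particular both are large. The space $A$ is $F_{\sigma\delta}$ in $M$.

The space $B$ meets each closed ball of $M$ in a relatively $G_{\delta\sigma}$ set. To see this, let $C_1,\dots,C_k$ be pairwise disjoint closures of members of a fixed countable base of $Q$, and let $J_m=\{t\in\mathbb R:1/m\le|t|\le m\}$. The map $(q,t)\mapsto\sum_i t_i\delta_{q_i}$ is a homeomorphism of $\prod_i C_i\times J_m^k$ onto a compact subset of $M$. The preimage of $B$ is $\prod_i(C_i\setminus P)\times J_m^k$, which is $G_{\delta\sigma}$. These countably many compact subsets of $M$ cover $B\setminus\{0\}$. Since balls are metrizable, the assertion follows.

Take $D_i=A$ and $D'_i=B$ for all $i$. Then $K_n\cap D$ and $K_n\setminus D'$ are $F_{\sigma\delta}$ in $K_n$. Lemma 2.2 gives continuous injections $u_n,u_n':K_n\to Q$ with
$$u_n^{-1}(P)=K_n\cap D,\qquad (u'_n)^{-1}(P)=K_n\setminus D'.$$
By (2), condition (1) holds.

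Give $V$ the topology of Proposition 2.1. The set $V\setminus D=\bigcup_n(K_n\setminus D)$ is $G_{\delta\sigma}$, so Lemma 2.2 applies to $D\subset V$. Putting $j(q)=\iota_1\delta_q$, we obtain continuous maps
$$r:V\to Q,\quad j:Q\to V\qquad\text{with}\qquad r^{-1}(P)=D,\quad j^{-1}(D)=P.\tag{3}$$

### 2.3. Passing to an uncountable power

Fix an ultrafilter $\mathcal U$ on $\omega_1$ containing all cocountable sets. For a subset $C$ of a space $S$, put
$$[C]=\{z\in S^{\omega_1}:\ \{\alpha:z_\alpha\in C\}\in\mathcal U\}.$$
Then $[S\setminus C]=S^{\omega_1}\setminus[C]$. We write $\mathbf f$ for the coordinatewise power of a map $f$, so that $\mathbf f^{-1}([C])=[f^{-1}(C)]$.

Let $V,D,D',h$ be as in Proposition 2.1, and put
$$Z=V^{\omega_1},\qquad E=[D],\qquad E'=[D'].$$
Then $E$ and $E'$ are linear subspaces of $Z$. They contain all countably supported vectors, so they are dense in $Z$ and have weight $\aleph_1$. They are separable, because they contain the dense subspaces $D^{\omega_1}$ and $(D')^{\omega_1}$ respectively, and a product of $\aleph_1$ separable spaces is separable. Finally,
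$$\mathbf h(E)=Z\setminus E'.\tag{4}$$

The next lemma is a form of the classical fact that continuous functions on such products depend on countably many coordinates.

**Lemma 2.3.** *Every continuous map $f$ from $E$ to a separable metrizable space extends continuously to $Z$. The same holds for $E'$.*

*Proof.* Let $O$ run through a countable base of the target. Write $f^{-1}(O)=E\cap\tilde O$ with $\tilde O$ open in $Z$. A maximal disjoint family of nonempty basic open subsets of $\tilde O$ is countable, because $Z$ is separable. Its union has the same closure as $\tilde O$, and hence as $f^{-1}(O)$. So there is a countable set $I\subset\omega_1$ such that membership in each set $\operatorname{cl}_Zf^{-1}(O)$ depends only on the coordinates in $I$.

If $z,z'\in E$ agree on $I$ and $f(z)\in O$, then $z'\in\operatorname{cl}_Z f^{-1}(O)$, so $f(z')\in\overline O$. Hence $f(z)=f(z')$. For $z\in Z$, let $z_I\in E$ agree with $z$ on $I$ and vanish elsewhere. Then $z\mapsto f(z_I)$ is the required extension. ∎

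Apply the lemma to each coordinate of a homeomorphism and of its inverse. It shows that every homeomorphism $g$ whose domain and range belong to $\{E,E'\}$ extends uniquely to a homeomorphism $\bar g$ of $Z$.

**Proof of Theorem A.** Extension identifies $H(E)$ and $H(E')$ with the setwise stabilizers of $E$ and $E'$ in $H(Z)$. A set and its complement have the same stabilizer. By (4), the formula
$$\varphi(g)=(\mathbf h\,\bar g\,\mathbf h^{-1})|_{E'}$$
therefore defines an isomorphism $H(E)\to H(E')$.

For part (2), use the symmetric choice, so that $E'=E$. The only fixed point of $\mathbf h\circ(-\mathrm{id})\circ\mathbf h^{-1}$ is $\mathbf h(0)$, which is not in $E$. Thus $\varphi(-\mathrm{id})$ has no fixed point in $E$. It is not conjugate to $-\mathrm{id}$, so $\varphi$ is not inner.

For part (1), use the asymmetric choice. Suppose that $k:E'\to E$ is a homeomorphism. By (4), $\bar k\,\mathbf h$ interchanges $E$ and $Z\setminus E$. By (3), the continuous map
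$$F=\mathbf r\,\bar k\,\mathbf h\,\mathbf j:\ Q^{\omega_1}\to Q^{\omega_1}$$
satisfies $q\in[P]\iff F(q)\notin[P]$. So $F$ has no fixed point. But $Q^{\omega_1}$ is a compact convex subset of a locally convex space, so this contradicts Tychonoff's fixed point theorem. ∎

## 3. Boxes and slides

A *box* in a space $X$ is a nonempty open set $O$ together with an identification $O=(-2,2)\times T$, where $T$ is any space. We write its points as $(a,t)$, and call the sets $(-2,2)\times\{t\}$ its *lines*. By shrinking and rescaling, each point of a box has arbitrarily small box neighbourhoods in which it has the form $(0,t_0)$.

The following lemma uses Whitney's construction of cross-sections [W].

**Lemma 3.1.** *If a point $x_0$ is not fixed by a flow $\phi$ on $X$, then it lies in a box whose lines are arcs of trajectories of $\phi$.*

*Proof.* Choose $r>0$ and a continuous $f:X\to[0,1]$ with $f(x_0)=0$ and $f(\phi_rx_0)=1$. The function $F(x)=\int_0^rf(\phi_sx)\,ds$ is continuous, and
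$$\frac{d}{da}F(\phi_ax)=f(\phi_{a+r}x)-f(\phi_ax).$$
There are $\delta>0$ and an open set $W\ni x_0$ such that this derivative is positive for $|a|\le2\delta$ and $x\in W$. Put $T=\{x\in W:F(x)=F(x_0)\}$. The map $(a,t)\mapsto\phi_at$ is continuous and injective on $(-\delta,\delta)\times T$. We check that it is open into $X$.

Fix $(a,t)$ and an open set $W'$ with $t\in W'\subset W$. Let $\varepsilon<\delta-|a|$ be positive and so small that $\phi_{[-\varepsilon,\varepsilon]}t\subset W'$. For $x$ near $\phi_at$, the point $x'=\phi_{-a}x$ satisfies
$$\phi_{[-\varepsilon,\varepsilon]}x'\subset W',\qquad F(\phi_{-\varepsilon}x')<F(x_0)<F(\phi_\varepsilon x').$$
So $\phi_bx'\in T\cap W'$ for some $|b|<\varepsilon$, and $x$ lies in the image of $(a-\varepsilon,a+\varepsilon)\times(T\cap W')$. ∎

Fix a box $O=(-2,2)\times T$ and $t_0\in T$. By regularity and the compactness of $[-1,1]$, there is a closed neighbourhood $T_0$ of $t_0$ in $T$ such that $R=[-1,1]\times T_0$ is closed in $X$. Choose a continuous $\rho:T\to[0,1]$ that vanishes off $T_0$ and has $\rho(t_0)=1$. Put
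$$\kappa(a,t)=(1-|a|)^+\rho(t),\qquad\lambda=\tfrac12\bigl(\kappa-\tfrac12\bigr)^+.\tag{5}$$
Extended by zero, these functions are continuous on $X$. The function $\lambda$ is nonnegative and $\frac12$-Lipschitz in $a$.

Call a function $\omega:O\to\mathbb R$ *monotone* if it is bounded, continuous, and nondecreasing in $a$. The coordinate $a$ is monotone, and so is every bounded continuous function of $t$ alone. Hence monotone functions separate the points of $O$.

For a monotone $\omega$ with values in $[0,1]$, define the *slide*
$$g_\omega(a,t)=\bigl(a+\omega(a,t)\lambda(a,t),\ t\bigr).$$
For $a<a'$, suppressing $t$, we have
$$\omega(a')\lambda(a')-\omega(a)\lambda(a)\ \ge\ \omega(a)\bigl(\lambda(a')-\lambda(a)\bigr)\ \ge\ -\tfrac12(a'-a).$$
So $g_\omega$ is continuous and is a strictly increasing bijection on each line. Its inverse is also continuous, since strict inequalities between first coordinates persist when $t$ is perturbed. As $g_\omega$ is the identity off $R$, it extends by the identity to an element of $H(X)$. The slide $g_1$ moves $(0,t_0)$ to $(\frac14,t_0)$.

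Call a nonempty space $X$ *admissible* if it is covered by boxes and all orbits of $H(X)$ are open.

**Lemma 3.2.** *Manifolds, and homogeneous spaces with a nontrivial flow, are admissible.*

*Proof.* The second case follows at once from Lemma 3.1. For a manifold, work in a chart and apply Lemma 3.1 to the translation flow of the model space in a direction $v\neq0$. After shrinking, each point $x$ of the chart is the point $(0,t_0)$ of a box whose lines are segments parallel to $v$.

Use the slides $g_c$ with $c\in[0,1]$ constant, and the corresponding slides after replacing $a$ by $-a$. They show that the orbit of $x$ contains $x+sv$ for all small $|s|$. By connectedness, every segment in the chart lies in a single orbit. Points have star-shaped neighbourhoods, so orbits are open. ∎

## 4. Proof of Theorem B

We prove the theorem for any two admissible spaces $X$ and $Y$. Put $G=H(X)$, and let $G$ act on $Y$ through $\varphi$. Both actions extend to the Stone–Čech compactifications.

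A group of homeomorphisms is *locally moving* if, for every nonempty open set $U$, it contains a nontrivial element that is the identity off $U$. Slides show that $G$ is locally moving on both $\beta X$ and $\beta Y$. We use the following result [R2], also stated in [FR, §2].

**Rubin's theorem.** *If a group has faithful locally moving actions on two Hausdorff spaces, then there is an equivariant isomorphism between their Boolean algebras of regular open sets.*

Identify the regular open algebras of $\beta X$ and $\beta Y$ in this way, and let $S$ be the Stone space of the common algebra. Sending an ultrafilter to its limit gives continuous equivariant surjections
$$\pi:S\to\beta X,\qquad\pi':S\to\beta Y.$$
Both maps have the following properties, which we state for $\pi$.

**(S1)** Every nonempty open subset of $S$ contains $\pi^{-1}(U)$ for some nonempty open $U\subset\beta X$. In particular, $\pi^{-1}(X)$ is dense in $S$.

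**(S2)** If $g\in G$ is the identity on a neighbourhood of $\pi(s)$, then $gs=s$.

Indeed, an ultrafilter contains every regular open neighbourhood of its limit, which gives (S1). For (S2), let $g$ be the identity on $U\in s$. For each $W\in s$ we have $gW\supset W\cap U$, so $gW\in s$.

For $y\in Y$ define the nonempty compact set
$$F_y=\pi\bigl(\pi'^{-1}(y)\bigr)\subset\beta X.$$
Then $F_{gy}=gF_y$, and two further properties hold.

**(F1)** For every open $U\subset\beta X$, the set $\{y\in Y:F_y\subset U\}$ is open in $Y$.

**(F2)** If $g\in G$ is the identity on a neighbourhood of some point of $F_y$, then $gy=y$.

Property (F1) holds because $\pi'$ is a closed map, and (F2) follows from (S2).

**Proposition 4.1.** *Every $F_y$ is a single point.*

*Proof.* Fix a box $O=(-2,2)\times T$ in $X$, with $\kappa$ as in (5), and let $g=g_1$. Extend $\kappa$ to $\beta X$ and put
$$\Omega=\{p\in\beta X:\kappa(p)>0\},\qquad Y_0=\{y\in Y:gy\ne y\}.$$
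The set $Y_0$ is open and nonempty. In Steps 1–4 we find a point $y\in Y_0$ for which $F_y$ is a single point.

Every bounded continuous function $\theta$ on $O$ extends continuously from $\Omega\cap X$ to $\Omega$. To see this, extend $\kappa\theta$ by zero to $X$, then to $\beta X$, and divide by $\kappa$. We denote the extension by $\theta$ as well. Identities and weak inequalities between such functions persist on $\Omega$, by density.

*Step 1. For $y\in Y_0$ we have $\kappa\ge\frac12$ on $F_y$, and every monotone function is constant on $F_y$.*

The slide $g$ is the identity on the open set $\{\kappa<\frac12\}$, so the first assertion follows from (F2).

Suppose that $\omega$ is monotone and that $\omega(p)<\omega(q)$ for some $p,q\in F_y$. Choose a continuous nondecreasing $\psi:\mathbb R\to[0,1]$ equal to $0$ near $\omega(p)$ and to $1$ near $\omega(q)$. Then $\psi\circ\omega$ is monotone. The slide $g_{\psi\circ\omega}$ is the identity near $p$, and $g_{\psi\circ\omega}^{-1}g$ is the identity near $q$. By (F2) both fix $y$. So their product $g$ fixes $y$, a contradiction.

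Write $\hat\omega(y)$ for the value of a monotone function $\omega$ on $F_y$. By (F1), $\hat\omega$ is continuous on $Y_0$.

*Step 2. There are a path $\gamma:[0,1]\to Y_0$ and a monotone function $\omega$ such that $\hat\omega\circ\gamma$ is not constant.*

Suppose otherwise. Choose a box $O'$ of $Y$ contained in $Y_0$, and let $k\in G$ act on $Y$ as a nontrivial slide in $O'$. Since $k$ preserves each line of $O'$, we have $\hat\omega(ky)=\hat\omega(y)$ for all $y\in O'$ and all monotone $\omega$ on $O$.

Consider the open set $W=\{s\in S:k\pi(s)\ne\pi(s)\}$. Let $s\in W$ with $y=\pi'(s)\in Y$. The slide $k$ is the identity on a $\beta Y$-neighbourhood of each point of $Y\setminus O'$, so (S2) gives $y\in O'$. Since $\pi(s)\in F_y$ and $k\pi(s)\in F_{ky}$, we get
$$\kappa(\pi(s))\ge\tfrac12,\qquad\kappa(k\pi(s))\ge\tfrac12,\qquad\omega(k\pi(s))=\omega(\pi(s))\ \text{ for all monotone }\omega.$$
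By (S1) such points $s$ are dense in $W$. Hence these relations hold throughout $W$.

As $k\neq1$, some $x\in X$ has $kx\ne x$. Apply the relations to a point $s\in\pi^{-1}(x)$. They say that $x$ and $kx$ lie in $O$ and are not separated by any monotone function. This is a contradiction.

Fix $\gamma$ and $\omega$ as in Step 2, and put $y=\gamma(0)$.

*Step 3. For every continuous $u:T\to(0,1]$ we have $\hat u(y)>0$.*

Suppose that $\hat u(y)=0$. The function $v=\sin(1/u)$ depends only on $t$, so it is monotone. Moreover $\hat v=\sin(1/\hat u)$ wherever $\hat u>0$. If $\hat u\circ\gamma$ were not identically zero, it would vanish at some $r_0$ and be positive on an interval $(r_0,r_1]$. Then $\hat v\circ\gamma$ would be discontinuous at $r_0$. Hence $\hat u\circ\gamma\equiv0$.

Only countably many level sets of $\hat\omega\circ\gamma$ have nonempty interior. So we can choose $c$ strictly between two values of $\hat\omega\circ\gamma$ such that the level set of $c$ has empty interior. The function
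$$w(a,t)=\tanh\frac{\omega(a,t)-c}{u(t)}$$
is monotone. At any point of $\Omega$ where $u=0$ and $\omega\ne c$, its extension equals the sign of $\omega-c$. Thus the continuous function $\hat w\circ\gamma$ takes values in $\{-1,1\}$ on a dense subset of $[0,1]$, and it takes both values. This is impossible.

*Step 4. The set $F_y$ is a single point.*

Let $f:\beta X\to[0,1]$ be continuous. Define
$$f_n(a,t)=\min_{|b|\le1}\bigl(f(b,t)+n|a-b|\bigr),\qquad e_n(t)=\max_{|a|\le1}\bigl(f(a,t)-f_n(a,t)\bigr).$$
The function $f_n$ is bounded and continuous on $O$, and it is $n$-Lipschitz in $a$. It is therefore the difference of the monotone functions $f_n+na$ and $na$, so it is constant on $F_y$.

The functions $e_n:T\to[0,1]$ are continuous. They tend to $0$ pointwise, because $f(\cdot,t)$ is uniformly continuous on $[-1,1]$. Also $0\le f-f_n\le e_n$ on $\Omega\cap X$, and hence on $\Omega$.

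Given $\varepsilon\in(0,1)$, the uniformly convergent series
$$u=\sum_{n\ge1}2^{-n}(\varepsilon-e_n)^+$$
defines a continuous function $T\to(0,1]$. By Step 3, $\hat u(y)>0$. So $\hat e_n(y)<\varepsilon$ for some $n$, and $f$ varies by at most $\varepsilon$ on $F_y$. As $f$ and $\varepsilon$ were arbitrary, $F_y$ is a single point.

*Step 5. The same holds at every point of $Y$.*

Let $U'\subset\beta Y$ be open and nonempty. By (S1) there is a nonempty open $U\subset\beta X$ with $\pi^{-1}(U)\subset\pi'^{-1}(U')$. Choose the box $O$ so that $\operatorname{cl}_{\beta X}O\subset U$. The point $y$ found above satisfies $F_y\subset\Omega\subset U$, and so $y\in U'$.

Thus the points $y$ with $|F_y|=1$ form a dense invariant subset of $Y$. Since orbits are open, this subset is all of $Y$. ∎

Write $F_y=\{\sigma(y)\}$. By (F1), the map $\sigma:Y\to\beta X$ is continuous, so it extends to $\beta Y$. The identity $\sigma\pi'=\pi$ holds on the dense set $\pi'^{-1}(Y)$, and hence on $S$. Interchanging $X$ and $Y$ gives a continuous map $\tau:\beta X\to\beta Y$ with $\tau\pi=\pi'$. Since $\pi$ and $\pi'$ are equivariant surjections, $\tau$ is an equivariant homeomorphism with inverse $\sigma$.

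To pass to realcompactifications we use two classical facts.

**Lemma 4.2.** *Let $X$ be any space.*

1. *If $X$ is normal, it is sequentially closed in $\beta X$.*
2. *If $p\in\beta X$ is the limit of a sequence in $\beta X\setminus\{p\}$, then $p\in\upsilon X$.*

*Proof.* (1) Suppose that a sequence in $X$ converges to $p\notin X$. We may assume that its terms are distinct. The even terms and the odd terms form disjoint closed subsets of $X$. An Urysohn function separating them does not extend continuously to $p$, a contradiction.

(2) If $p\notin\upsilon X$, there is a $\sigma$-compact set $A$ with $X\subset A\subset\beta X\setminus\{p\}$. We may add the terms of the sequence to $A$. Then $A$ is normal and $\beta A=\beta X$, contradicting (1). ∎

Each point of $Y$ lies on a line of a box, so it is the limit of a sequence of other points. Lemma 4.2(2) gives $\sigma(Y)\subset\upsilon X$. By the description of $\upsilon$ through $G_\delta$ sets, $\sigma(\upsilon Y)\subset\upsilon X$. By symmetry, $\tau(\upsilon X)=\upsilon Y$.

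For uniqueness, suppose that a nontrivial homeomorphism $c$ of $\upsilon X$ commutes with $G$. Choose a nonempty open set $U$ with $cU\cap U=\emptyset$, and a nontrivial $g\in G$ supported in $U$. Then $g=cgc^{-1}$ is also supported in $cU$, which is impossible. This proves Theorem B. ∎

## 5. Proof of Theorem C

Use $\tau$ to identify $\beta X$ and $\beta Y$ with a single compact space $N$. Then $X$ and $Y$ are dense $G$-invariant subsets of $N$. Since $\upsilon X=\upsilon Y$, a $G_\delta$ subset of $N$ meets $X$ if and only if it meets $Y$.

It suffices to prove that $X\cap Y$ is dense in $N$. This invariant set then meets every orbit in $X$ and every orbit in $Y$, because those orbits are relatively open. It therefore equals both $X$ and $Y$.

**Case (1).** If $X$ is realcompact, then $Y\subset\upsilon X=X$.

Suppose instead that the points of $X$ are $G_\delta$ sets. Given $x\in X$, choose a $G_\delta$ set $\Gamma\subset N$ with $\Gamma\cap X=\{x\}$. Then $\Gamma$ meets $Y$, while the $G_\delta$ set $\Gamma\setminus\{x\}$ does not. So $x\in Y$, and $X\subset Y$.

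**Case (2).** We first show that *every $y\in Y$ is the limit in $N$ of a sequence from $X$.*

Identify a chart about $y$ with an open subset of a model space $F$, with $y=0$. Choose a balanced neighbourhood $W$ of $0$ whose closures in $F$ and in $Y$ lie in the chart. Let $\chi:F\to[0,1]$ be continuous, equal to $0$ near $0$ and to $1$ off $W$. Put
$$\rho(z)=\int_0^\infty\chi(z/s)\,ds.$$
The integrand is bounded and vanishes for large $s$, locally uniformly in $z$. Hence $\rho$ is finite and continuous. It is positively homogeneous, and $\rho\ge1$ off $W$. (The existence of continuous gauges in general topological vector spaces is due to Klee [K].)

Let $c(r)=\min\{1,\max\{\frac12,r\}\}$. The map $\psi(r)=rc(r)$ is a homeomorphism of $[0,\infty)$. So
$$k(z)=c(\rho(z))\,z$$
is a homeomorphism of $F$, with inverse $z\mapsto z/c(\psi^{-1}(\rho(z)))$. It is the identity off $W$, so it defines an element of $H(Y)$, and hence of $G$. On $W_0=\{\rho<\frac12\}$ we have $k^nz=2^{-n}z\to y$.

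Choose an open set $U\subset N$ with $U\cap Y=W_0$, and a point $x\in U\cap X$. For $f\in C(N)$, the set
$$\{z\in U:\ f(k^nz)=f(k^nx)\text{ for all }n\}$$
is a $G_\delta$ set containing $x$. So it contains a point $z\in Y$, and $z\in W_0$. Hence $f(k^nx)=f(k^nz)\to f(y)$. As $f$ was arbitrary, $k^nx\to y$. This proves the assertion.

Now let $x_0\in X$. Identify a chart about $x_0$ with an open subset of a model space $E$ that is sequentially closed in $\beta E$. Inside the chart choose a neighbourhood $C$ of $x_0$ that is closed in both $X$ and $E$. Let $\kappa:X\to[0,1]$ be continuous, zero off $C$, with $\kappa(x_0)=1$. Extend $\kappa$ to $N$.

Let $y\in Y$ satisfy $\kappa(y)>0$, and take $x_n\in X$ with $x_n\to y$. We may assume that $\kappa(x_n)>0$, so that $x_n\in C$. For every bounded continuous function $f$ on $E$, the product $\kappa f$ extends by zero to $X$, and then to $N$. So $f(x_n)$ converges. Thus $(x_n)$ converges in $\beta E$. By hypothesis its limit lies in $E$, and hence in $C$. Therefore $y\in X$.

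We have shown that $X\cap Y$ contains $Y\cap\{\kappa>0\}$, a set whose closure contains $x_0$. Hence $X\cap Y$ is dense in $N$.

**The listed model spaces.** Normal spaces and realcompact spaces are sequentially closed in their Stone–Čech compactifications, by Lemma 4.2. For the other two classes, let $(x_n)$ be a sequence in $E$ that converges in $\beta E$. Lemma 4.2(1) gives the following:

$(*)$ If $\theta$ maps $E$ continuously into a metrizable space, then $\theta(x_n)$ converges in that space.

By $(*)$, the sequence is Cauchy for every continuous pseudometric on $E$. If $E$ is sequentially complete, it therefore converges in $E$.

Finally, let $E$ be closed in $C_p(K)$, with $K$ compact. The functions $x_n$ converge pointwise to a function $x$ on $K$. For a countable set $A\subset K$, apply $(*)$ to the restriction map from $E$ onto its image in $\mathbb R^A$. It shows that $x$ agrees on $A$ with some continuous function on $K$.

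Write $x=\xi\circ\Phi$, where $\Phi=(x_n)_n:K\to\mathbb R^{\mathbb N}$. Suppose that $\Phi(t_j)\to z$, and let $t$ be a cluster point of $(t_j)$. Then $\Phi(t)=z$. Taking $A=\{t,t_1,t_2,\dots\}$ shows that $\xi(z)=x(t)$ is a cluster point of $(x(t_j))$. The same holds for every subsequence, so $\xi$ is continuous on the metrizable space $\Phi(K)$. Thus $x$ is continuous. Since $E$ is closed, $x_n\to x$ in $E$. ∎

**Remark.** In the examples of Theorem A, the space $Z$ is realcompact, being a product of separable metrizable spaces. So Lemma 2.3 gives $\upsilon E=\upsilon E'=Z$. The homeomorphism supplied by Theorem B is $\mathbf h$, and it carries $E$ onto the complement of $E'$. Hence realcompactifications cannot be removed from Theorem B, even for locally convex spaces.

## References

[B] E. Ben-Ami, *A reconstruction theorem for locally moving groups acting on completely metrizable spaces*, Fund. Math. 209 (2010), 1–8.

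[BR] E. Ben-Ami and M. Rubin, *On the reconstruction problem for factorizable homeomorphism groups and foliated manifolds*, Topology Appl. 157 (2010).

[FR] V. P. Fonf and M. Rubin, *A reconstruction theorem for homeomorphism groups without small sets and non-shrinking functions of a normed space*, arXiv:math/0510120. Published under an expanded title in Topology Appl. 210 (2016). Section numbers refer to the arXiv version.

[GJ] L. Gillman and M. Jerison, *Rings of Continuous Functions*, Van Nostrand, 1960.

[K] V. Klee, *Shrinkable neighborhoods in Hausdorff linear spaces*, Math. Ann. 141 (1960), 281–285.

[LR] A. Leiderman and M. Rubin, *On the reconstruction of locally convex spaces from their groups of homeomorphisms*, Topology Proc. 24 (1999).

[vM] J. van Mill, *Homeomorphism groups and homogeneous spaces*, Proc. Amer. Math. Soc. 92 (1984), 449–454.

[R1] M. Rubin, *On the reconstruction of topological spaces from their groups of homeomorphisms*, Trans. Amer. Math. Soc. 312 (1989), 487–538.

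[R2] M. Rubin, *Locally moving groups and reconstruction problems*, in: Ordered Groups and Infinite Permutation Groups, Kluwer, 1996, 121–157.

[RY] M. Rubin and Y. Yomdin, *Reconstruction of manifolds and subsets of normed spaces from subgroups of their homeomorphism groups*, Dissertationes Math. 435 (2005), 1–246.

[Sa] K. Sakai, *On $\mathbb R^\infty$-manifolds and $Q^\infty$-manifolds*, Topology Appl. 18 (1984), 69–79.

[Sc] H. H. Schaefer, *Topological Vector Spaces*, Graduate Texts in Mathematics 3, Springer, 1971.

[W] H. Whitney, *Regular families of curves*, Ann. of Math. 34 (1933), 244–270.

[Wh] J. V. Whittaker, *On isomorphic groups and homeomorphic spaces*, Ann. of Math. 78 (1963), 74–91.
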